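# Exact nonequilibrium steady states of sheared binary fluids in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a sheared mixture of two immiscible fluids, with full hydrodynamics and no diffusion, has nonequilibrium steady states in infinite space whose domain lengths are finite in every direction. They exist at every shear rate $\dot\gamma$, in both two and three dimensions, and branch from flow-aligned lamellar states. In three dimensions every periodic lamellar state is linearly unstable if the fluid has any inertia at all. In two dimensions we locate the threshold for equally spaced layers up to constant factors; at high shear rates it gives a layer thickness $\sim\dot\gamma^{-1}$ and a wavelength $\sim\dot\gamma^{-1/2}$. We discuss the singular role of inertia. The stability of the new states is left open.

---

A demixing fluid lowers its free energy by enlarging its domains, while an imposed shear flow supplies energy by stretching them. A long-standing question in nonequilibrium physics is whether these effects can balance in an unbounded system [1,2]. The result would be a steady state with finite domain lengths $L_{x,y,z}$ along the flow, gradient and vorticity axes. The alternative is that the domains align and lengthen for ever. Theories with a prescribed velocity field predict the latter [3], whereas hydrodynamic force balances suggest saturation at $L\sim\dot\gamma^{-1}$ or $\dot\gamma^{-2/3}$ [2,4].

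The strongest evidence is numerical. Building on Ref. [5], Stansell *et al.* [6] found steady states in two dimensions (2D), with apparent laws $L_x\sim\dot\gamma^{-2/3}$ and $L_y\sim\dot\gamma^{-3/4}$, although they could not exclude a contribution from diffusion. Stratford *et al.* [7] found steady states in 3D for reduced shear rates up to about $10^{-4}$. At their highest shear rates they obtained only flat layers spanning the box. Fielding [8] confirmed the 2D states but found none without inertia, which suggests that inertia is a singular perturbation [2,7]. We know of no existence proof in either dimension.

The fate of flat layers is central here, because they are exact solutions with $L_x=\infty$. In Stokes flow, shear stabilizes a lamellar domain against diffusive coarsening [9]. With inertia, waves on two neighbouring interfaces can resonate and grow [10]. Tammisola *et al.* [11] found numerically that tension can destabilize even a single interface in a Couette channel. For two layers of different viscosity between walls, Renardy and Joseph [12] proved a bifurcation theorem conditional on spectral assumptions.

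In this letter we prove the required instability for an unbounded system of layers, and use it to construct steady states with finite lengths in all directions. No spectral assumption or numerical input is needed. The construction works without diffusion and at all shear rates, including those at which only flat layers were found in 3D.

We consider two incompressible fluids of unit density and equal kinematic viscosity $\nu$. Sharp interfaces $\Gamma$, with tension $\sigma$, total curvature $\kappa$ and unit normal $\hat{\mathbf n}$, move with the flow:

$$\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+\nabla p-\nu\nabla^2\mathbf u=\sigma\kappa\hat{\mathbf n}\,\delta_\Gamma,\qquad\nabla\cdot\mathbf u=0.\tag{1}$$

This is the hydrodynamic limit that the simulations aim to approach. We write $\mathbf u=\dot\gamma y\,\mathbf e_x+\mathbf v$, and define $L_{\mathbf e}$ as the mean distance between interface crossings along lines of direction $\mathbf e$.

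A *stack* is a solution with $\mathbf v=0$ and flat interfaces at $y=y_n$, where $y_{n+N}=y_n+H$. Its mean spacing is $h=H/N$. It is *regular* if $N=1$, in which case the composition is 50:50. With the usual scales $L_0=\nu^2/\sigma$ and $T_0=\nu^3/\sigma^2$ [6], the control parameters are

$$S=\dot\gamma T_0,\qquad \mathrm{Ca}=\nu\dot\gamma h/\sigma=Sh/L_0 .$$

A stack is *unstable* if some linear disturbance grows exponentially. It is *stable* if all disturbances with in-plane wavevector $\mathbf k=(k_x,k_z)$, $k_x\ne0$, decay exponentially. We prove three statements, in which $c_0>0$ is an absolute constant.

**(I) Steady states.** *Take any $S,\mathrm{Ca}>0$ in 3D, or $\min(S,\mathrm{Ca})<c_0$ in 2D. Then Eq. (1) has solutions in all of space, at 50:50 composition, with $L_y=h$ and $L_{\mathbf e}<\infty$ for every $\mathbf e$. They dissipate more than uniform shear. They are periodic in $x$ (and $z$), periodic in time in a uniformly moving frame, and have the Lees–Edwards symmetry*

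$$\mathbf v(x,y+h,z,t)=\mathbf v(x-\dot\gamma ht,y,z,t).\tag{2}$$

Averaging over the origins of space and time therefore gives a homogeneous stationary ensemble.

**(II) Instability.** *Under the same conditions the regular stack is unstable. In 3D every stack, regular or not, is unstable.*

**(III) Stability.** *In 2D the regular stack is stable if*

$$3.04/\mathrm{Ca}+0.82/\sqrt S<1.\tag{3}$$

*For any stack, a neutral or growing mode with $k_x\neq0$ satisfies*

$$\nu k^3\le(3\sqrt3/16)\,\dot\gamma|k_x|.\tag{4}$$

*Without inertia every stack is stable.*

We begin with an exact reduction of the linear problem. The interface displacements $\zeta_n$ obey

$$(\partial_t+\dot\gamma y\partial_x-\nu\nabla^2)\nabla^2v_y=\sigma k^4\sum_n\zeta_n\delta(y-y_n),\qquad(\partial_t+\dot\gamma y_n\partial_x)\zeta_n=v_y(y_n).$$

Take $k_x>0$ and expand in Kelvin's shearing waves [13], omitting the factor $e^{i(k_xx+k_zz)}$:

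$$\zeta_n=Z_ne^{-i\dot\gamma k_xty_n},\qquad\nabla^2v_y=\sum_mW_me^{iq_my},\qquad q_m=2\pi m/H-\dot\gamma k_xt .$$

Here $Z_{n+N}=Z_n$; any other Bloch wavenumber merely shifts the origin of time. Put $\theta_n=2\pi y_n/H$, $K_m^2=k^2+q_m^2$ and $\hat Z_m=N^{-1}\sum_{n=1}^NZ_ne^{-im\theta_n}$. Then

$$\dot W_m=-\nu K_m^2W_m+\frac{\sigma k^4}{h}\hat Z_m,\qquad\dot Z_n=-\sum_m\frac{e^{im\theta_n}W_m}{K_m^2}.\tag{5}$$

In 3D there is also the vorticity normal to the layers. It is driven by $v_y$ without feedback, and its free solutions decay faster than any exponential, so it does not affect stability.

The shear rate enters only through Squire's combination $\dot\gamma_e=\dot\gamma k_x/k$ [13]. Let $S_e$ and $\mathrm{Ca}_e$ be formed with $\dot\gamma_e$, and define

$$\varepsilon^3=\frac{\nu k^2}{\dot\gamma_e},\qquad P=\frac{2\pi\varepsilon}{kH},\qquad g=\frac{\pi\varepsilon^2}{\mathrm{Ca}_e},\qquad\ell(\xi)=\frac{\varepsilon}{\pi(\varepsilon^2+\xi^2)} .$$

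Set $\tau=\varepsilon\dot\gamma_et$, $\tau_m=\tau-mP$ and $W_m=\sigma k^4U_m/(h\varepsilon\dot\gamma_e)$. With primes denoting $d/d\tau$, Eq. (5) becomes

$$U_m'=-(\varepsilon^2+\tau_m^2)U_m+\hat Z_m,\qquad Z_n'=-g\sum_me^{im\theta_n}\ell(\tau_m)U_m.\tag{6}$$

For a regular stack the definitions give

$$g/P=\varepsilon^{5/2}/(2\sqrt{S_e}),\qquad gP^4=16\pi^5S_e^2/\mathrm{Ca}_e^5.\tag{7}$$

We measure disturbances by the energy $\mathcal E=N^{-1}\sum_n|Z_n|^2+g\sum_m\ell(\tau_m)|U_m|^2$. Let $M$ denote evolution over a time $P$, followed by the relabelling $U_{m+1}\to U_m$ and multiplication of $Z_n$ by $e^{-i\theta_n}$. Its nonzero eigenvalues $\mu$ are the Floquet multipliers, and a wavevector is *neutral* if some $|\mu|=1$.

The uncoupled evolution of the $U_m$ is diagonal, with entries that fall off as a Gaussian in $m$. The coupling is bounded and of finite rank. The Dyson series in the variable $\tau/P$ then shows that $M$ is compact, and analytic in $(\varepsilon,P,g)$ near positive values. For $N=1$ it is real.

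To prove (III), note that the coupling terms cancel in the energy balance:

$$\mathcal E'=-\frac{2g\varepsilon}{\pi}\sum_m|U_m|^2\left[1+\frac{\tau_m}{(\varepsilon^2+\tau_m^2)^2}\right].$$

The bracket is at least $1-3\sqrt3/(16\varepsilon^3)$. If this is positive, every Floquet solution loses energy over a period, because $U\equiv0$ forces $Z\equiv0$. This gives Eq. (4).

Without inertia, $\dot W_m$ is absent from Eq. (5). Then $Z$ relaxes under the matrix $(\sigma k^4/\nu H)\sum_mK_m^{-4}e^{im(\theta_n-\theta_{n'})}$, which is Hermitian and uniformly positive definite. All disturbances decay.

For Eq. (3) we use the memory kernel

$$E(\xi,s)=\exp\Big[-\int_0^s\big(\varepsilon^2+(\xi-s')^2\big)ds'\Big]\le e^{-s^3/12}.$$

With $I=12^{1/3}\Gamma(4/3)<2.045$, it satisfies

$$\int_0^\infty E\,ds\le I,\qquad\int_0^\infty sE\,ds\le I\int_0^\infty E\,ds.\tag{8}$$

The second bound follows on integrating $E(\xi,s+s')=E(\xi,s)E(\xi-s,s')$ over $s,s'>0$. For $N=1$, a Floquet solution with $|\mu|\ge1$ obeys

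$$Z'(\tau)=-g\sum_m\ell(\tau_m)\int_0^\infty E(\tau_m,s)Z(\tau-s)\,ds.\tag{9}$$

This is a delayed negative feedback, to which we apply a comparison argument of Yorke's type [14]. Let $A(\tau)=g\sum_m\ell(\tau_m)\int E(\tau_m,s)\,ds>0$. Since $\int\ell=1$, the integral of $A$ over an interval of length $s$ is at most $gI(1+s/P)$.

Choose $\tau_*$ to maximize the periodic function $|Z||\mu|^{-\tau/P}$, and normalize $Z(\tau_*)=1$. Then $\mathrm{Re}\,Z'(\tau_*)\ge0$. At earlier times $|Z|\le1$, so $|Z'|\le A$ and $\mathrm{Re}\,Z(\tau_*-s)\ge1-gI(1+s/P)$. Equations (8) and (9) now give

$$0\le\mathrm{Re}\,Z'(\tau_*)\le-A(\tau_*)\,[1-gI(1+I/P)].$$

A neutral or growing mode therefore requires

$$gI+I^2g/P\ge1.\tag{10}$$

Inserting Eq. (7) and $\varepsilon^3\le3\sqrt3/16$ shows that this is incompatible with Eq. (3), which completes (III).

We turn to (II), and seek solutions $U_m=e^{\lambda\tau}f(\tau_m)$ with $f$ bounded and $\mathrm{Re}\,\lambda>0$. Integrating both of Eqs. (6) from $\tau=-\infty$ reduces them to

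$$f(\xi)+g\int G(\xi,\xi')f(\xi')\ell(\xi')\,d\xi'=0,\tag{11}$$

where

$$G(\xi,\xi')=\int_0^\infty E(\xi,s)e^{-\lambda s}R(\xi-\xi'-s)\,ds,\qquad R(\xi)=\sum_{m:\,mP<\xi}\chi_me^{-\lambda(\xi-mP)},$$

and $\chi_m=N^{-1}\sum_ne^{im\theta_n}$. We have $|R|\le R_*=(1-e^{-P\,\mathrm{Re}\lambda})^{-1}$ and $|G|\le IR_*$. Any nonzero solution in $L^2(\ell\,d\xi)$ is thus bounded, and gives a growing mode.

As $\varepsilon\to0$ the probability measure $\ell\,d\xi$ concentrates at the origin. Let $G_0$ be the value of $G$ at $\xi=\xi'=\varepsilon=0$, and put $\Phi(s)=\int_0^se^{-s'^3/3}ds'$. The limiting dispersion function is

$$\Delta(\lambda)=1+gG_0=1+g\sum_{j\ge1}\chi_{-j}\Phi(jP)e^{-\lambda jP}.\tag{12}$$

Its zeros persist in the following uniform sense. *Suppose a contour in $\mathrm{Re}\,\lambda>0$ encloses a zero of $\Delta$, with $|\Delta|\ge1/B$ on the contour and $|\lambda|,\,gR_*\le B$ on and inside it. Then the stack is unstable whenever $\varepsilon$ lies below a threshold depending only on $B$.*

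To see this, shift $s$ in the definition of $G$ so that $R$ has argument $-s$. Then $|G-G_0|/R_*$ is bounded by the $L^1$ distance between $1_{s>0}E(\xi,s)e^{-\lambda s}$, translated by $\xi-\xi'$, and $1_{s>0}e^{-s^3/3-\lambda s}$. This distance is at most $2I$ and does not depend on $P$ or the $\theta_n$. It vanishes as $(\xi,\xi',\varepsilon)\to0$, uniformly for the $\lambda$ considered. Hence $g(G-G_0)$ tends uniformly to zero in Hilbert–Schmidt norm on $L^2(\ell\,d\xi)$.

The constant kernel $G_0$ has rank one. Equation (11) therefore has a nonzero solution exactly when

$$1+gG_0\big\langle1,[1+g(G-G_0)]^{-1}1\big\rangle=0 .$$

The left side is analytic in $\lambda$ and uniformly close to $\Delta$, so Rouché's theorem gives the claim.

For a regular stack $\chi_m=1$, and two contours cover all values of $P$. The first is for small $P$. Put $g=b^2P$. As $P\to0$, Eq. (12) is a Riemann sum converging to $1+b^2F(\lambda)$, locally uniformly in $\mathrm{Re}\,\lambda>0$, where

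$$F(\lambda)=\frac1\lambda\int_0^\infty e^{-s^3/3-\lambda s}ds=\frac1{\lambda^2}-\frac2{\lambda^5}+O(|\lambda|^{-8}).$$

The expansion follows by integration by parts and is uniform in $\mathrm{Re}\,\lambda\ge0$. On the disc $\lambda=ib+b^{-2}(1+\omega)$, $|\omega|\le1/2$, it gives

$$\lambda^2(1+b^2F)=2i\omega/b+O(b^{-4}).$$

Fix $b$ so large that the first term dominates on the boundary. The disc, which lies in $\mathrm{Re}\,\lambda>0$, then contains a zero. Since $gR_*$ stays bounded as $P\to0$, there is a $P_0>0$ such that a single $B$ serves for all $P\le P_0$.

The second contour is for $P\ge P_1$, with any fixed $P_1>0$. Put $g=20/\Phi(P)$ and $r=e^{-\lambda P}$. On the disc $|1+20r|\le1/2$ we have $1/40\le|r|\le3/40$. Concavity gives $\Phi(jP)\le j\Phi(P)$, whence

$$|\Delta-(1+20r)|\le20\sum_{j\ge2}j(3/40)^j<0.26 .$$

So $\Delta$ has a zero in the disc, and $|\Delta|>0.24$ on its boundary. With a fixed branch of $\lambda=-P^{-1}\ln r$, a single $B$ again serves.

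It remains to realize one of these cases by a choice of $k$. At fixed $\dot\gamma_e$, varying $k$ takes $P$ through all positive values, while $gP^4$ stays constant by Eq. (7). If $gP^4\le b^2P_0^5$, choose $k$ so that $g=b^2P$; then $P\le P_0$. Otherwise choose $k$ so that $g=20/\Phi(P)$, which is possible because $P^4/\Phi(P)$ increases from $0$ to $\infty$. Then $P\ge P_1$, where $P_1$ is defined by $20P_1^4/\Phi(P_1)=b^2P_0^5$.

In both cases $g$ and $g/P$ are bounded by absolute constants. But

$$\varepsilon^2=g\,\mathrm{Ca}_e/\pi,\qquad\varepsilon^5=4S_e(g/P)^2 ,$$

so $\varepsilon$ is below threshold once $\min(S_e,\mathrm{Ca}_e)$ is less than some absolute $c_0$. This proves (II) in 2D. In 3D the condition can always be met by taking $k_x/k$ small.

For an arbitrary stack in 3D, let $k_x/k\to0$, choosing $k$ so that $g=3/\Phi(\infty)$. Then $\varepsilon\propto\dot\gamma_e^{1/2}\to0$ and $P\propto\dot\gamma_e^{-3/4}\to\infty$. Locally uniformly in $|r|<1$,

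$$\Delta\to-2+\frac3N\sum_{n=1}^N\frac1{1-re^{-i\theta_n}} .$$

Clearing denominators gives a polynomial of degree $N$ with constant term $1$ and leading coefficient of modulus $2$. The product of its roots has modulus $1/2$, so some root has $0<|r|<1$. A small circle about this root supplies the contour, and (II) is proved.

The mechanism is easiest to see for a regular stack at large $P$. Each time a wavevector swings through the plane of the layers, the vorticity it has accumulated gives the interfaces a brief restoring kick. The kick multiplies $Z$ by $1-g\Phi(\infty)$, and an overshoot with $g\Phi(\infty)>2$ causes growth. At small $P$ the interfaces act independently, and the mode appears to be the unbounded counterpart of that in Ref. [11].

We now prove (I), in units with $h=\dot\gamma=1$. Work in a frame moving along $x$ at an unknown speed $V$, and put $D=\partial_t+y\partial_x$ and $D_V=D-V\partial_x$. All fields are to obey Eq. (2) and have period $2\pi/k_x$ in both $x$ and $t$. In 3D they also have period $2\pi/k_z$ and mirror symmetry in $z$. The harmonic $(j,l)$ has wavevector $(jk_x,lk_z)$. The interfaces are $y=\zeta(x,z,t)$ and its images under Eq. (2), and $\delta(y)$ below includes these images. We take $\zeta$ to have zero mean, which fixes the composition at 50:50.

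Following Beale [15], we flatten the interfaces by writing the physical height as $y+\eta$. For $|y|\le1/2$ we set $\eta_{jl}=\vartheta(\sqrt{j^2+l^2}\,y)\,\zeta_{jl}$, where $\vartheta$ is smooth, supported in $(-1/2,1/2)$, and equal to one at the origin. Define

$$J=1+\partial_y\eta,\qquad C=J\mathbb 1-\mathbf e_y\otimes\nabla\eta,\qquad\mathbf w=C\mathbf v .$$

Then $\nabla\cdot\mathbf w=0$ and $J\mathbf v=\mathbf w+(\mathbf w\cdot\nabla\eta)\mathbf e_y$. Equation (1) and the kinematic condition become

$$D_V(J\mathbf v)+Jv_y\mathbf e_x+\nabla\cdot\big[(\mathbf w+\mathbf a)\otimes\mathbf v+pC-\nu J^{-1}CC^T\nabla\mathbf v\big]=\sigma\kappa\,\mathbf n\,\delta(y),\tag{13}$$

$$(\partial_t-V\partial_x)\zeta+\zeta\partial_x\zeta=w_y|_{y=0}.\tag{14}$$

The divergence acts on the first index, and

$$\mathbf a=J\eta\,\mathbf e_x-(D_V\eta+\eta\partial_x\eta)\mathbf e_y,\qquad\mathbf n=\mathbf e_y-\nabla\zeta,\qquad\kappa=\nabla\cdot(\nabla\zeta/|\mathbf n|).$$

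Let $\mathcal A$ be the Sobolev algebra $H^3$ on the $(x,z,t)$ torus, and put $\mathcal B^s=(1-\partial_x^2-\partial_z^2)^{-s/2}\mathcal A$. For $s\ge0$ this is also an algebra. Let $\mathcal H^n$ consist of the fields whose derivatives up to order three in $\partial_x,\partial_z,D$ lie in $L^2_tH^n$ on a unit cell. We seek solutions with zero spatial means and

$$\mathbf w\in\mathcal H^1,\quad\nabla\cdot\mathbf w=0,\quad D\mathbf w\in\mathcal H^{-1},\quad p\in\mathcal H^0,\quad\zeta\in\mathcal B^{3/2},\quad\partial_t\zeta\in\mathcal B^{1/2}.$$

Such solutions have continuous velocity and curvature, and satisfy Eq. (1) as distributions.

Near zero, Eqs. (13) and (14) define an analytic map from this space to $\mathcal H^{-1}\times\mathcal B^{1/2}$. Indeed, locally in $y$ we have $\mathcal H^0=L^2_y\mathcal A$ and $\mathcal H^1\subset L^\infty_y\mathcal A$, while $\mathcal H^{-1}=\mathcal H^0+\nabla\cdot\mathcal H^0$. Multiplication by $\mathcal H^1$ is therefore bounded on $\mathcal H^n$ for $n=-1,0,1$. Our extension gives $\nabla\eta,D\eta\in\mathcal H^1$, which controls every bulk term. For the interface terms, the trace maps $\mathcal H^1$ to $\mathcal B^{1/2}$, and dually $\mathcal B^{-1/2}\delta(y)\subset\mathcal H^{-1}$. Each component of $\kappa\mathbf n$ is the in-plane divergence of an analytic function of $\nabla\zeta\in\mathcal B^{1/2}$, since

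$$-\kappa\nabla\zeta=\nabla\cdot\big(|\mathbf n|\mathbb 1-\nabla\zeta\otimes\nabla\zeta/|\mathbf n|\big).$$

All terms have zero spatial mean, and we restrict the target space accordingly. Rescaling $x,t,w_x$ by $k_x$ and $z,w_z$ by $k_z$ makes the spaces independent of the periods. The map is then analytic in $k_x,k_z,V$ as well, and it commutes with translations in $x$.

Next we show that its linearization,

$$\mathcal L=\Big(D_V\mathbf w+w_y\mathbf e_x+\nabla p-\nu\nabla^2\mathbf w-\sigma(\nabla^2\zeta)\delta(y)\mathbf e_y,\ \ (\partial_t-V\partial_x)\zeta-w_y|_0\Big),$$

is Fredholm of index zero. Consider first $\mathcal L_0(\mathbf w,p)=D_V\mathbf w+\nabla p-\nu\nabla^2\mathbf w=\mathbf f$. In shearing waves this is a set of damped linear equations. Its period map is a strict contraction, so there is a unique periodic solution. The identity $\nu\|\nabla\mathbf w\|^2=\langle\mathbf f,\mathbf w\rangle$ bounds $\mathbf w$, the relation $\nabla^2p=\nabla\cdot\mathbf f-\partial_xw_y$ bounds $p$, and the equation then bounds $D\mathbf w$.

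The derivatives $\partial_x,\partial_z$ commute with $\mathcal L_0$. For $D$ we use the solenoidal field $D\mathbf w-w_y\mathbf e_x$, which obeys

$$\mathcal L_0(D\mathbf w-w_y\mathbf e_x,Dp)=D\mathbf f+(\partial_xp)\mathbf e_y-(f_y-\partial_yp)\mathbf e_x-2\nu\partial_x\partial_y\mathbf w .$$

The right side is already controlled in $L^2_tH^{-1}$. By induction, $\mathcal L_0$ is an isomorphism onto $\mathcal H^{-1}$.

On any one harmonic, the terms $w_y\mathbf e_x$ and $(\nabla^2\zeta)\delta(y)$ are compact, because the unknowns have an extra time derivative. Without them $\mathcal L$ is triangular, with diagonal entries $\mathcal L_0$ and $\partial_t-V\partial_x$. It therefore has index zero on each harmonic.

On harmonics of large wavenumber $k$, write $(\mathbf w,p)=(\mathbf w_S,p_S)+(\tilde{\mathbf w},\tilde p)$, where the first pair is the instantaneous Stokes response to the capillary force. The shearing-wave coefficients of $\mathbf w_S$ are $-\sigma k^2\zeta/(\nu K_m^2)$ times the transverse projection of $\mathbf e_y$. Hence $\mathbf w_S\in\mathcal H^1$ and $p_S,D\mathbf w_S\in\mathcal H^0$ are bounded by the norm of $\zeta$. By Poisson summation,

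$$w_{S,y}|_0=-\frac{\sigma k^4\zeta}{\nu}\sum_mK_m^{-4}=-\frac{\sigma k}{4\nu}\zeta ,$$

up to a coefficient that is exponentially small in $k$, together with its time derivatives. The terms $D_V\mathbf w_S$ and $w_y\mathbf e_x$ have norm $O(1/k)$ as maps into $\mathcal H^{-1}$. What remains is triangular, with uniformly invertible diagonal entries $\mathcal L_0$ and $\partial_t-V\partial_x+\sigma k/4\nu$. So $\mathcal L$ is uniformly invertible on all high harmonics, and the Fredholm property follows.

The kernel of $\mathcal L$ is determined by our linear theory. For $j=0$, the motion in the $(y,z)$ plane is dissipative and receives no energy from the shear. It must vanish, and then so do $\zeta$ and $w_x$. For $j\ge1$, one time period comprises $j$ periods of Eq. (6). There is thus a kernel exactly when a multiplier at $(jk_x,lk_z)$ satisfies

$$\mu^j=e^{-2\pi ijV}.\tag{15}$$

Floquet solutions have the required regularity, since the right side of Eq. (9) is as smooth as $Z$ and $U_m=O(m^{-2})$ with all its derivatives. On each harmonic, Eq. (15) also holds for complex $V$, and growth corresponds to $\mathrm{Im}\,V>0$.

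We now locate a bifurcation point. Along any ray $\mathbf k=(\alpha,0)$ or $(k_x,\alpha)$, with $\alpha>0$, neutral wavevectors are isolated. For if $|\mu|=1$, reality of $M$ gives $M\otimes M$ the eigenvalue $\mu\bar\mu=1$. This operator is compact and analytic in $\alpha$, and by Eq. (4) has no such eigenvalue for large $\alpha$. The analytic Fredholm theorem [16] then gives isolation.

In 2D we use $\alpha=k_x$ as the parameter. In 3D we use $\alpha=k_z$, having fixed $k_x$ so that $(k_x,k_z)$ is unstable for some $k_z>0$ and no $(jk_x,0)$ is neutral. This is possible by (II), because instability is an open condition.

Let $\alpha_*$ be the supremum of the $\alpha$ for which some harmonic with $j\ge1$ (and, in 3D, $l\ge1$) is unstable. It is positive by (II). By Eq. (4) it is finite, and only finitely many harmonics matter near it. Just above $\alpha_*$ these harmonics are all stable. Just below, none is neutral, and some have growing multipliers that approach the unit circle as $\alpha\to\alpha_*$. Choose one such limiting multiplier, and a real $V_*$ that satisfies Eq. (15) for it.

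Lyapunov–Schmidt reduction at $(\alpha_*,V_*)$ converts Eqs. (13) and (14) into an equation on the kernel $\mathbb C^n$:

$$\Psi(\alpha,V,X)=\Theta(\alpha,V)X+O(|X|^2)=0 .$$

Translations act as $X_i\to e^{ij_i\phi}X_i$ with all $j_i\ge1$, and $\Psi$ commutes with them. The matrix $\Theta$ splits into blocks $\Theta_j$, which are holomorphic in $V$ and singular exactly when Eq. (15) holds.

Choose a small disc $|V-V_*|\le\varrho$ in which each $\det\Theta_j(\alpha_*,V)$ vanishes only at the centre. Take $\alpha_-<\alpha_*<\alpha_+$ so close that no zero reaches its boundary for intermediate $\alpha$. Let $Q=[\alpha_-,\alpha_+]\times[V_*-\varrho,V_*+\varrho]$, and let $d_j$ be the winding number of $\det\Theta_j$ around $\partial Q$. By the argument principle, with a suitable orientation, $d_j$ is the number of zeros in the upper half-disc at $\alpha_-$ minus the number at $\alpha_+$. The latter is zero. Hence all $d_j\ge0$, and at least one is positive.

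These winding numbers force nonzero solutions, whatever the multiplicities or resonances. This is an obstruction argument of the kind developed by Ize [17], and we include the short proof. Put $X_i=Y_i^{j_i}$, with $Y$ on a small sphere in $\mathbb C^n$, and suppose that $\Psi$ has no zero there for $(\alpha,V)\in Q$. Then $\Psi$ is a nowhere vanishing section of $\bigoplus_i\mathcal O(j_i)$ over $Q\times\mathbb{CP}^{n-1}$. On $\partial Q$ it can be deformed without zeros to $\Theta X$.

Now glue on a second copy of $Q$ carrying the section $X$, with $\Theta$ as transition function. This gives a nowhere vanishing section of $\bigoplus_j\mathcal V_j\otimes\mathcal O(j)$ over $\mathbb S^2\times\mathbb{CP}^{n-1}$, where $\mathcal V_j$ is a bundle of degree $d_j$ over $\mathbb S^2$. But by the Whitney product formula, the top Chern number is

$$\Big(\prod_ij_i\Big)\sum_j\frac{d_j}{j}\ne0 ,$$

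a contradiction. There is therefore a nonzero solution at every sufficiently small amplitude.

When $Q$ and the amplitude are small, this solution is relatively close to a kernel element. Every nonzero kernel element has $\zeta\ne0$, since unforced shearing waves decay. So $\zeta$ contains a harmonic with $j\ge1$, and in 3D a pair $(j,\pm l)$ with $l\ge1$. Averaging over $x,z,t$, the density of crossings in direction $\mathbf e$ is

$$L_{\mathbf e}^{-1}=h^{-1}\big\langle|\mathbf e\cdot(\mathbf e_y-\nabla\zeta)|\big\rangle .$$

This gives $L_y=h$. It could vanish only if $\mathbf e$ lay in the plane of the layers and were orthogonal to all the wavevectors present in $\zeta$, which is impossible.

Finally, $\mathbf v\equiv0$ would require constant curvature, and a periodic graph of constant curvature is flat. The excess dissipation $\nu\langle|\nabla\mathbf v|^2\rangle$ is thus positive. This completes the proof of (I).

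Our bounds also yield scaling laws. In 2D, let $h_c$ be the supremum of the unstable spacings of a regular stack. For $S<c_0$ it is infinite. The mode on our first contour then has a wavelength $\sim L_0S^{-4/5}$ and a growth rate $\sim\dot\gamma S^{1/5}$, however thick the layers become. For $S\ge4$, result (II) and Eqs. (3), (4) and (10) give

$$c_0\le\nu\dot\gamma h_c/\sigma\le5.2,\qquad0.16\,\mathrm{Ca}^{3/4}\le k\sqrt{\nu/\dot\gamma}\le0.57,\tag{16}$$

where the second pair of bounds holds for every neutral or growing mode. Steady states at a fixed $\mathrm{Ca}<c_0$, whose spacing is comparable to $h_c$, therefore have $L_y\sim L_0S^{-1}$ and a streamwise wavelength $\sim L_0S^{-1/2}$.

Equation (16) makes the singular role of inertia explicit. Restore the density $\rho$, and let it tend to zero at fixed dynamic viscosity. The threshold spacing stays of the same order, but the unstable wavelengths diverge as $\rho^{-1/2}$. By Eq. (4), in either dimension, a periodic box shorter than $11\sqrt{\nu/\dot\gamma}$ stabilizes every stack. For the stability of layers, the limits of zero inertia and infinite size do not commute. This agrees with the contrast found in Ref. [8]. For the most viscous parameter set of Refs. [6,7], even this necessary length is about 590 lattice spacings, in a box of 1024.

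Several limits of these results should be stressed. Our steady states are weakly corrugated, ordered sheets, whose spacing is a free parameter and whose $L_{x,z}$ greatly exceed their wavelengths. We have not shown that they are stable, or that a quench reaches them. The disordered states of Refs. [6,7] involve breakup and coalescence, and Eq. (16) is not a derivation of their fitted exponents. We have not evaluated $c_0$, and the oblique instabilities in 3D may be very slow. Diffuse interfaces and flow-aligned cylinders are not treated.

In conclusion, advection, viscosity and tension alone support steady states with finite domain lengths in an unbounded sheared binary fluid. This holds at every shear rate in both two and three dimensions. In three dimensions no periodic stack of flat layers is stable, so within the hydrodynamic model the layered states seen at high shear rates can be linearly stable only because of the finite box. The main open question is whether the solutions found here connect, at large amplitude, to the disordered states that follow a quench.

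---

[1] A. Onuki, *Phase Transition Dynamics* (Cambridge University Press, 2002); M. E. Cates and E. Tjhung, J. Fluid Mech. **836**, P1 (2018).

[2] M. E. Cates, V. M. Kendon, P. Bladon and J.-C. Desplat, Faraday Discuss. **112**, 1 (1999).

[3] A. J. Bray, Phil. Trans. R. Soc. A **361**, 781 (2003).

[4] M. Doi and T. Ohta, J. Chem. Phys. **95**, 1242 (1991).

[5] A. J. Wagner and J. M. Yeomans, Phys. Rev. E **59**, 4366 (1999).

[6] P. Stansell, K. Stratford, J.-C. Desplat, R. Adhikari and M. E. Cates, Phys. Rev. Lett. **96**, 085701 (2006).

[7] K. Stratford, J.-C. Desplat, P. Stansell and M. E. Cates, Phys. Rev. E **76**, 030501(R) (2007); arXiv:0707.3874.

[8] S. M. Fielding, Phys. Rev. E **77**, 021504 (2008); arXiv:0710.5912.

[9] A. Frischknecht, Phys. Rev. E **56**, 6970 (1997). That paper also anticipates a largest unstable spacing for a stack, in connection with the coarsening instability.

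[10] G. I. Taylor, Proc. R. Soc. A **132**, 499 (1931); C. P. Caulfield, J. Fluid Mech. **258**, 255 (1994). For capillary waves see L. Biancofiore, E. Heifetz, J. Hoepffner and F. Gallaire, Phys. Rev. Fluids **2**, 103901 (2017).

[11] O. Tammisola, J.-C. Loiseau and L. Brandt, Phys. Rev. Fluids **2**, 033903 (2017); arXiv:1701.02972.

[12] M. Renardy and D. D. Joseph, SIAM J. Math. Anal. **17**, 894 (1986).

[13] W. Thomson (Lord Kelvin), Phil. Mag. **24**, 188 (1887); H. B. Squire, Proc. R. Soc. A **142**, 621 (1933). The transient burst of a shearing wave is due to W. M'F. Orr, Proc. R. Irish Acad. A **27**, 9 (1907). For Squire's transformation with interfaces see I. Barmak, A. Yu. Gelfgat, A. Ullmann and N. Brauner, Int. J. Multiphase Flow **88**, 142 (2017).

[14] J. A. Yorke, J. Differential Equations **7**, 189 (1970).

[15] J. T. Beale, Arch. Rational Mech. Anal. **84**, 307 (1984).

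[16] If $K(\alpha)$ is compact and analytic on a connected complex domain, and $1-K$ is invertible at one point, then it is invertible outside a discrete set. See M. Reed and B. Simon, *Methods of Modern Mathematical Physics I* (Academic Press, 1980), Theorem VI.14.

[17] J. Ize, Trans. Amer. Math. Soc. **289**, 757 (1985).
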